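\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal T(k,\Delta)}

\title{Sharp minimum and maximum degree conditions\\ for trees with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for fixed $\Delta$ and large $k$, every graph with minimum degree at least $k/2$ and maximum degree at least $2(1-1/\Delta)k$ contains every $k$-edge tree of maximum degree at most $\Delta$, as conjectured by Besomi, Pavez-Sign\'e and Stein. More generally, for each minimum degree between $k/2$ and $2k/3$ we determine asymptotically the least maximum degree that forces these trees.
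\end{abstract}

\section{Introduction}
Write $\TT$ for the family of $k$-edge trees of maximum degree at most $\Delta$. A conjecture of Besomi, Pavez-Sign\'e and Stein~\cite{BPS1} from 2019 asserts that every graph with minimum degree at least $\frac k2$ and maximum degree at least $2(1-\frac1\Delta)k$ contains every member of $\TT$. The bound on the minimum degree cannot be lowered, however large the maximum degree is. Indeed, joining one vertex to any number of disjoint cliques of order $\lceil\frac k2\rceil-1$ gives a graph with no $k$-edge path.

Conditions of this kind were introduced by Havet, Reed, Stein and Wood~\cite{HRSW} as a variant of the Erd\H os--S\'os conjecture. They conjectured that minimum degree $\lfloor\frac{2k}3\rfloor$ and maximum degree $k$ force all $k$-edge trees. The pair $\frac k2$ and $2k$ was proposed in~\cite{BPS1}, and the pairs $(1+\alpha)\frac k2$ and $2(1-\alpha)k$, for $0\le\alpha<\frac13$, in~\cite{BPS2}. These two papers prove approximate versions for dense host graphs and trees of small maximum degree. Hyde and Reed~\cite{HR} disproved the case $\alpha=0$ with a tree whose maximum degree is linear in $k$. In particular, the conjecture on $\TT$ needs $k$ to be large in terms of $\Delta$. The strongest results for fixed $\Delta$ and large $k$ are due to Pokrovskiy, Versteegen and Williams~\cite{PVW}. For such trees they proved the conjecture from~\cite{HRSW}, and the one from~\cite{BPS2} for each fixed $\alpha>0$. At the endpoint they obtained an approximate result: minimum degree $(1+\gamma)\frac k2$ and maximum degree $2(1-\frac1\Delta+\gamma)k$ suffice, for any fixed $\gamma>0$. We remove both error terms.

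\begin{theorem}\label{thm:conj}
For every $\Delta\ge2$ there is $k_0$ such that for all $k\ge k_0$, every graph $G$ with $\delta(G)\ge\frac k2$ and $\Delta(G)\ge2(1-\frac1\Delta)k$ contains every tree $T\in\TT$.
\end{theorem}

The conjectured maximum degree turns out to be more than is needed when $\Delta\ge4$. We find the correct value, for the whole range of minimum degrees. Given $\Delta\ge3$ and $d\in[\frac12,\frac23)$, let $m$ be the largest even integer with
\begin{equation}\label{eq:m}
m\Big(2d-1+\frac1\Delta\Big)\le 2d,\qquad\text{and set}\qquad g=g(d,\Delta):=2\Big(1-\frac1\Delta-\frac{2d}m\Big).
\end{equation}
One checks that $2\le m\le\Delta$, and that $m=2\lfloor\Delta/2\rfloor$ if $d=\frac12$.

\begin{theorem}\label{thm:main}
For all $\Delta\ge3$, $d\in[\frac12,\frac23)$ and $\gamma>0$ there is $k_0$ such that for all $k\ge k_0$, every graph $G$ with
\[\delta(G)\ge dk\qquad\text{and}\qquad\Delta(G)\ge\max\Big\{\frac43,\ g(d,\Delta)+\gamma\Big\}k\]
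contains every tree $T\in\TT$.
\end{theorem}

Both terms in the maximum are necessary.

\begin{proposition}\label{prop:sharp}
For all $\Delta\ge3$ and $d\in[\frac12,\frac23)$, and for infinitely many $k$, there is a graph $G$ with $\delta(G)\ge dk$ and $\Delta(G)\ge\max\{\frac43,g(d,\Delta)\}k-O(1)$ that fails to contain some $T\in\TT$.
\end{proposition}

For instance, at minimum degree $\frac k2$ the threshold is $\frac43k$ for $3\le\Delta\le5$, and it is asymptotically $(2-\frac2\Delta-\frac1{\lfloor\Delta/2\rfloor})k$ for $\Delta\ge6$. At minimum degree $\lfloor\frac{2k}3\rfloor$ it drops to $k$, by~\cite{PVW}.

To prove Theorem~\ref{thm:main}, we partition a $T$-free graph into dense blocks with few edges between them, and examine the blocks in which a vertex of maximum degree has its neighbours. Obtaining such a partition from Pokrovskiy's hyperstability theorem~\cite{Pok} is the strategy of~\cite{PVW}. The case distinction by blocks, and the two positions for the vertex of maximum degree in Case~2 of Section~\ref{sec:proof}, go back to~\cite{BPS1,BPS2}.

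Those papers rely on the minimum degree exceeding $\frac k2$ by a linear term. Without this surplus, a block may be an almost complete graph that is too small for half of $T$, or an almost complete bipartite graph whose smaller side cannot hold either colour class of $T$. In the first situation we send a subtree out of the block through a single edge, a device used for the Erd\H os--S\'os conjecture in~\cite{BPS3}. In the second, we show that the edges missing from the block force enough edges elsewhere to make up the deficit. Both steps are needed already to construct the partition.

Theorem~\ref{thm:main} also gives the conjecture from~\cite{BPS2} for bounded degree trees in its entire range, including $\alpha=0$, with a bound on $k$ that does not depend on $\alpha$. We make no claim about trees of unbounded degree.

\begin{corollary}\label{cor:alpha}
For every $\Delta$ there is $k_0$ such that for all $k\ge k_0$ and $\alpha\in[0,\frac13)$, every graph $G$ with $\delta(G)\ge(1+\alpha)\frac k2$ and $\Delta(G)\ge2(1-\alpha)k$ contains every tree $T\in\TT$.
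\end{corollary}

Section~\ref{sec:prelim} collects our tools, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The remaining statements above are proved in Section~\ref{sec:sharp}. Two numerical lemmas are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $|H|$ for the order of a graph $H$, and $\deg(v,S)$ for the number of neighbours of $v$ in $S$. By $a\ll b$ we mean that $a$ is sufficiently small in terms of $b$ and the constants chosen before $b$. Throughout, $\kappa:=\lceil k/2\rceil$.

In a rooted forest, every component has a root. A \emph{pendant subtree} consists of a non-root vertex and all its descendants. The components of $T-c$ are rooted at the neighbours of $c$, and a \emph{partition} of $T-c$ is a partition into unions of components.

When we embed a forest \emph{greedily} into a graph $H$, the images of the roots are given. We first embed the children of the roots, and then the other vertices one by one. This succeeds if each root image has at least $\Delta^2$ available neighbours in $H$, and $\delta(H)$ is at least the order of the forest plus the number of unavailable vertices of $H$.

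\subsection{Regularity and hyperstability}
A pair $(A,B)$ is \emph{$\eps$-regular} if its density differs by less than $\eps$ from the density of $(A',B')$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|>\eps|A|$ and $|B'|>\eps|B|$. We use the degree form of Szemer\'edi's regularity lemma (see~\cite{KS}).

\begin{lemma}\label{lem:reg}
For every $\eps>0$ there are $n_0,M_0$ such that the following holds for all $\rho\in[0,1]$. Every graph $H$ on $n\ge n_0$ vertices has a subgraph $H'$ with $|H'|\ge(1-\eps)n$ and $\deg_{H'}(v)\ge\deg_H(v)-(\rho+2\eps)n$ for all $v\in V(H')$, whose vertex set splits into at most $M_0$ independent sets of equal size, any two of which form an $\eps$-regular pair of density $0$ or at least $\rho$.
\end{lemma}

These sets are the \emph{clusters}. The \emph{reduced graph} has the clusters as vertices and the pairs of positive density as edges. The next result gives access to sparse host graphs.

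\begin{theorem}[Pokrovskiy~\cite{Pok}]\label{thm:hyper}
Let $\Delta\in\mathbb N$ and $\eps>0$, let $k$ be sufficiently large, and let $T\in\TT$. From any graph $H$ not containing $T$ one can delete at most $\eps k|H|$ edges so that each remaining component has a vertex cover of size at most $3k$.
\end{theorem}

\subsection{Trees}
Every edge of a forest meets both colour classes, which gives the following.

\begin{fact}\label{fact:class}
If $F$ is a forest with $\Delta(F)\le\Delta$ and at most $c$ components, then each class of a proper $2$-colouring of $F$ has at least $(|F|-c)/\Delta$ vertices.
\end{fact}

For the next fact, walk down from the root, always to a child with the most descendants. In each step the order of the current subtree drops by a factor of at most $2\Delta$.

\begin{fact}\label{fact:pendant}
Let $F$ be a rooted tree with $\Delta(F)\le\Delta$, let $j\ge0$, and let $1\le a<|F|/(2\Delta)^j$. Then $F$ has a pendant subtree $S$ with $a/(2\Delta)\le|S|\le a$ whose root has depth greater than $j$.
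\end{fact}

\begin{lemma}\label{lem:cut}
Let $T$ be a tree with $k$ edges.
\begin{enumerate}[(i)]
\item There are a vertex $c$ and a partition $F_1,F_2,F_3$ of $T-c$ with $\kappa\ge|F_1|\ge|F_2|\ge|F_3|$.
\item If $\frac1k\le\eta\le\frac1{10}$, there are a vertex $c$ and a partition $F_1,F_2,F_3$ of $T-c$ with $|F_1|\le(\frac12+2\eta)k$, $|F_2|\le(\frac12-\eta)k$ and $|F_3|\le\frac k3$. Moreover, at most one component of $T-c$ has more than $(\frac12-\eta)k$ vertices.
\item Let $w$ be $+1$ on one colour class of $T$ and $-1$ on the other, and let $0<a\le w(T)-1$. There are a vertex $c$ and a union $F$ of components of $T-c$ with $a\le w(F)<2a+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose $c$ so that all components of $T-c$ have order at most $\kappa$. Start with each component as its own part, and merge the two smallest parts as long as there are at least four.

For (ii), root $T$ and let $c$ be a deepest vertex whose subtree has more than $(\frac12-\eta)k$ vertices. Take three bins, of capacities $(\frac12+2\eta)k$, $(\frac12-\eta)k$ and $(\frac12-\eta)k$. Put the component above $c$, if there is one, in the first bin. Add the other components in decreasing order of size, each to a bin in which it fits. Suppose one of order $a$ fits nowhere. Then the first two bins together hold more than $(1+\eta)k-2a$ vertices. The third is not empty, so it holds at least $a$. Counting the current component too, we get more than $k$ vertices, a contradiction. Finally, label the bins in decreasing order of their contents.

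For (iii), root $T$ and let $c$ be a deepest vertex whose subtree has weight at least $a+1$. The subtrees of its children have weight less than $a+1$ each, and at least $a$ in total. Take a minimal family of them with total weight at least $a$.
\end{proof}

A path in a tree is \emph{bare} if all its inner vertices have degree $2$ in the tree.

\begin{lemma}[see~\cite{Kri,Mon}]\label{lem:bare}
For $\ell>2$, every tree $T$ has at least $|T|/4\ell$ leaves or at least $|T|/4\ell$ disjoint bare paths with $\ell$ edges each.
\end{lemma}

\begin{theorem}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{thm:KSS}
For all $\Delta$ and $\gamma>0$ and all large $n$, every $n$-vertex graph of minimum degree at least $(\frac12+\gamma)n$ contains every $n$-vertex tree of maximum degree at most $\Delta$.
\end{theorem}

The same then holds for forests, since their components can be linked up at leaves.

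\section{Embedding the tree}\label{sec:main}
Fix $\Delta,d,\gamma$ as in Theorem~\ref{thm:main}, and choose constants
\[\frac1k\ll\eps\ll\theta\ll\mu\ll\eta\ll\lambda\ll\sigma\ll\xi\ll\frac1\Delta,\]
where $\sigma$ is also small in terms of $d$ and $\gamma$. Throughout this section, $T\in\TT$, and $G$ is a graph with $\delta(G)\ge dk$. In particular, $\delta(G)\ge\kappa$. The maximum degree of $G$ plays no role until Section~\ref{sec:proof}.

\subsection{Almost complete bipartite graphs}
A result similar to the following one, but with $|A|\ge6k$, is used in~\cite{Pok}. We need it for much smaller sets $A$.

\begin{proposition}\label{prop:bip}
Suppose both colour classes of $T$ have at most $(\frac12+\xi)k$ vertices. Let $A,B\subseteq V(G)$ be disjoint, with $|A|\ge0.8k$, $|B|\le(\frac12+\xi)k$ and $\deg(a,B)\ge(\frac12-\xi)k$ for all $a\in A$. Then $T\subseteq G$.
\end{proposition}
\begin{proof}
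We may assume $|A|=\lceil0.8k\rceil$. Each $a\in A$ has at most $2\xi k$ non-neighbours in $B$. Let $B_0$ consist of the vertices of $B$ with at most $\sqrt\xi k$ non-neighbours in $A$, so $|B\setminus B_0|\le2\sqrt\xi k$. Setting $\zeta:=3\sqrt\xi$, we have $\deg(a,B_0)\ge\kappa-\zeta k$ for all $a\in A$.

Let $A_0$ consist of the $\lceil0.7k\rceil$ vertices of $A$ with the most neighbours in $B_0$, and define $s\le\zeta k$ by $\kappa-s=\min_{a\in A_0}\deg(a,B_0)$. As $\delta(G)\ge\kappa$,
\begin{equation}\label{eq:extra}
\text{each vertex of $A\setminus A_0$ has at least $s$ neighbours outside $B_0$.}
\end{equation}
Let $X,Y$ be the colour classes of $T$, with $|X|\le|Y|$. For $Z\in\{X,Y\}$ set $n(Z):=|Z|-\kappa+s$. Then $n(Z)\le2\zeta k$, $n(X)\le s$ and $n(X)+n(Y)\le2s+1$.

A \emph{$Z$-patch} is an embedding of an induced subgraph $T[D]$ such that each vertex of $D$ with a neighbour outside $D$ lies in $Z$ and is mapped to $B_0$. Its \emph{gain} is $|D\cap Z|$ minus the number of vertices mapped to $B_0$. A union of $Z$-patches with disjoint domains and disjoint images is a $Z$-patch, and the gains add up.

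\begin{claim}\label{cl:patch}
A $Z$-patch with $|D|\le k/20$ and gain at least $n(Z)$ extends to an embedding of $T$.
\end{claim}
To see this, root $T$ outside $Z$. Going from the top down, embed $Z\setminus D$ into $B_0$ and the other vertices outside $D$ into $A_0$. In total, at most $|Z|-n(Z)=\kappa-s$ vertices go to $B_0$. The only embedded neighbour of a vertex of $Z\setminus D$ is its parent, whose image lies in $A_0$ and therefore has an unused neighbour in $B_0$. Any other vertex has at most $\Delta$ embedded neighbours, all in $B_0$. They have at least $0.6k$ common neighbours in $A_0$, of which at most $(\frac12+\xi)k+\frac k{20}$ are used. This proves the claim.

Now set
\[A^+:=\{v\notin B_0:\deg(v,B_0)\ge\tfrac k{200}\},\qquad W:=\{v\notin B_0:\deg(v,A^+)\ge\tfrac k{200}\},\]
and $O:=V(G)\setminus(B_0\cup A^+\cup W)$. Note that $A\subseteq A^+$. Each $w\in W$ yields a $Z$-patch of gain $1$, for either choice of $Z$: map some $v\in Z$ to $w$, its neighbours to $A^+$, and the vertices at distance $2$ from $v$ to $B_0$. Since $\zeta\ll1/\Delta$, we can make these patches disjoint for any $2\zeta k$ or fewer vertices $w$.

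Hence we may assume that $j:=|W|<n(X)$. Set $s':=s-j\ge1$. Then $n(X)\le j+s'$ and $n(Y)\le2s-j$, so
\begin{equation}\label{eq:need}
n(Z)\le j+2s'\quad\text{for both classes $Z$.}
\end{equation}

Suppose some $a\in A$ has a neighbour $w\in O$. Each vertex of $O$ has at least $0.4k$ neighbours in $O$. Take a pendant subtree $S$ of $T$ with $\frac k{200\Delta}\le|S|\le\frac k{100}$. Let $u$ be the parent of its root, and let $Z$ be the class not containing $u$. Map $u$ to $a$, the root of $S$ to $w$, the rest of $S$ greedily into $O$, and the other neighbours of $u$ into $B_0$. This $Z$-patch has gain $|Z\cap S|\ge(|S|-1)/\Delta\ge2\zeta k$, and we are done.

So by~\eqref{eq:extra}, we may assume that each of the at least $0.08k$ vertices of $A\setminus(A_0\cup W)$ has at least $s'$ neighbours in $A^+\setminus W$. This gives at least $0.04ks'$ edges of $G[A^+\setminus W]$ with an end in $A$. That graph has maximum degree less than $k/200$, so these edges contain a matching $M$ of size $4s'$. Apply Lemma~\ref{lem:bare} to $T$ with $\ell=7$.

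If $T$ has $k/28$ leaves, let $Z$ contain at least half of them. Map a leaf in $Z$ and its neighbour $u$ onto an edge of $M$, and the other neighbours of $u$ into $B_0$. This is a $Z$-patch of gain $1$.

Otherwise, let $Z=X$. There are $k/28$ disjoint bare paths $v_0\ldots v_6$ with $v_0\in Z$. Map $v_1v_2$ and $v_4v_5$ onto two edges of $M$, with $v_2$ and $v_4$ going to $A$, and map $v_0,v_3,v_6$ into $B_0$. This is possible because any two vertices of $A$ have at least $0.4k$ common neighbours in $B_0$. Again we get a $Z$-patch of gain $1$.

In either case we take $2s'$ such patches, and add the $j$ patches coming from $W$. Together they involve at most $10\Delta^2\zeta k$ vertices. So after setting aside $W\cup V(M)$, we can choose them one after another with disjoint domains and images. By~\eqref{eq:need} and Claim~\ref{cl:patch}, we obtain $T\subseteq G$.
\end{proof}

\subsection{Using the regularity method}
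A \emph{task} in a set $K\subseteq V(G)$ consists of
\begin{itemize}
\item a rooted forest $F$ with $|F|\le k+1$, $\Delta(F)\le\Delta$ and at most $10\Delta^2$ components;
\item for each root, a \emph{target set} in $K$ of size at least $\eps k$; and
\item a set of at most $10\Delta^2$ \emph{forbidden} vertices.
\end{itemize}
It is \emph{solvable} if $F$ embeds in $G[K]$, avoiding the forbidden vertices, with each root in its target set.

Let $t\ge k/3$. We call $K$ a \emph{bipartite $t$-block} if it is split into two \emph{sides} $P$ and $Q$, each vertex has at least $t$ neighbours in the opposite side, and the following holds.
\begin{enumerate}[(B1)]
\item Consider a task in which each target set lies within one side. This assigns a side to each vertex of $F$, with adjacent vertices on opposite sides. The \emph{load} of a side is the number of vertices assigned to it. If the loads are at most $|P|-\eps k$ and $|Q|-\eps k$, respectively, then the task is solvable.
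\end{enumerate}
We call $K$ a \emph{non-bipartite $t$-block} if $\delta(G[K])\ge t$ and the following hold.
\begin{enumerate}[(B1)]\setcounter{enumi}{1}
\item A task is solvable if $|F|\le|K|-2\eps k$ and some proper $2$-colouring of $F$ has a class of size at most $t-\eps k$.
\item Let $0<p<|K|/2$. Either every task whose forest has a proper $2$-colouring with both classes of size at most $p-\eps k$ is solvable, or there are disjoint $A,B\subseteq K$ with $|A|\ge|K|-2p+t$, $|B|\le p$ and $\deg(a,B)\ge t$ for all $a\in A$.
\end{enumerate}
A $t$-block is also a $t'$-block whenever $k/3\le t'\le t$.

\begin{lemma}\label{lem:blocks}
Let $t\ge k/3$, and let $H\subseteq G$ satisfy $|H|\le30k/\mu$ and $\delta(H)\ge t+\eps k$. Then all but at most $\eps k$ vertices of $H$ can be partitioned into $t$-blocks. Moreover, each vertex of a block has all but at most $\eps k$ of its $H$-neighbours in that block, and in the opposite side if the block is bipartite.
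\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:reg} to $H$ with $\rho:=\eps\mu/100$ and a regularity parameter $\eps'\ll\rho$. We lose at most $\eps k$ vertices, and each remaining vertex loses at most $\eps k$ neighbours. Let $N\ge k/(4M_0)$ be the size of the clusters. Let $\mathcal R$ be a component of the reduced graph and let $K$ be the union of its clusters. We declare $K$ bipartite if $\mathcal R$ is, with the corresponding sides $P,Q$. It remains to check (B1)--(B3).

Call an ordered pair $(C,D)$ of adjacent clusters of $\mathcal R$ \emph{admissible} if $\mathcal R$ is non-bipartite or $C\subseteq P$. Say that $(p,q)$ \emph{fits} if there is a random admissible pair $(C,D)$ such that
\begin{equation}\label{eq:fit}
p\,\mathbb P(C=E)+q\,\mathbb P(D=E)\le N\quad\text{for every cluster $E$ of $\mathcal R$.}
\end{equation}
Lemma~\ref{lem:fit} in the appendix says when this happens. By that lemma, it suffices to solve a task under the following assumption: $(p,q)$ fits, and $F$ has a proper $2$-colouring whose first and second classes have at most $p-\eps k$ and $q-\eps k$ vertices. In the bipartite case, the first class is the one assigned to $P$.

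Choose $\frac1k\ll\beta\ll\eps',\frac1{M_0}$. Using Fact~\ref{fact:pendant} repeatedly, delete edges to cut $F$ into a bounded number of \emph{pieces} of order at most $\beta k$, with each root forming a piece by itself. Give each piece an independent copy of the random pair $(C,D)$, and allot its first class to $C$ and its second class to $D$. By~\eqref{eq:fit}, the number of vertices allotted to a cluster has expectation at most $(1-\frac\eps2)N$. Its variance is at most $2\beta k^2$. By Chebyshev's inequality, there is an outcome in which no cluster receives more than $(1-\frac\eps3)N$ vertices.

We turn this allotment into a homomorphism $f\colon F\to\mathcal R$. Map each root to a cluster containing at least $\rho N$ vertices of its target set. Treat the other pieces from the top down. If $v$ is the top vertex of a piece, there is a walk $C_0C_1\ldots C_{2M_0+1}$ in $\mathcal R$ from the image of the parent of $v$ to the cluster allotted to $v$. This holds because $\mathcal R$ is connected, and either is non-bipartite or has these two clusters on opposite sides. Map the vertices of the piece at distance $i\le2M_0$ from $v$ to $C_{i+1}$, and keep the allotment for the others. Only a bounded number of vertices have been moved, so each cluster receives at most $(1-\frac\eps4)N$ vertices.

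Finally, we embed each vertex $v$ into $f(v)$, piece by piece from the top down, beginning with the roots. In each cluster we set aside a \emph{reserve} of $\lceil\eps N/8\rceil$ vertices. The top vertices of the non-root pieces will go to the reserves, and all other non-root vertices will avoid them. When we start a piece, let $U(C)$ be the set of unused vertices of $C$ outside the reserve. Then $|U(C)|\ge\eps N/10$.

For each child $v'$ of $v$, we require the image of $v$ to have at least $\rho\eps N/20$ neighbours in $U(f(v'))$ if $v'$ is in the same piece, and in the reserve of $f(v')$ otherwise. By regularity, this excludes at most $\Delta\eps'N$ vertices of $f(v)$. The target set of $v$, or the requirement on its parent, offers at least $\rho\eps N/20$ candidates. At most $\beta k+O(1)$ of them are used or forbidden. So a suitable image always exists.
\end{proof}

\begin{lemma}\label{lem:large}
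Let $K$ be a $(\frac12-2\mu)k$-block. If $K$ is bipartite with a side of size at least $1.1k$, or non-bipartite with $|K|\ge1.32k$, then $T\subseteq G$.
\end{lemma}
\begin{proof}
If $T$ has a colour class of size at most $(\frac12-\sigma)k$, apply (B1) or (B2). Otherwise, both classes have size at most $p-\eps k$, where $p:=(\frac12+2\sigma)k$. Suppose $K$ is bipartite and $|P|\ge1.1k$. If $|Q|\ge p$, use (B1), and if not, use Proposition~\ref{prop:bip} with $A=P$ and $B=Q$. If $K$ is non-bipartite, then (B3) either embeds $T$ or gives sets $A,B$ to which Proposition~\ref{prop:bip} applies.
\end{proof}

\subsection{Almost complete graphs}
Call a $(d-\mu)k$-block $K$ \emph{clean} if $|K|\le3k$ and each vertex of $K$ has at most $\mu k$ neighbours outside $K$. For a clean block, set
\[K^+:=\Big\{v\in V(G):\deg(v,K)\ge\frac k{100\Delta}\Big\}.\]
Then $K\subseteq K^+$ and $|K^+\setminus K|\le300\Delta\mu k\le\eta k$. Also, $K^+$ does not meet any clean block that is disjoint from $K$. For any $\ell\le\Delta+4$ clean blocks $K_1,\ldots,K_\ell$, it follows that
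\begin{equation}\label{eq:outside}
\text{every vertex outside $\textstyle\bigcup_iK_i^+$ has at least $0.4k$ neighbours outside $\bigcup_iK_i^+$.}
\end{equation}
Given a vertex $x$, an \emph{exit} of $K$ is an edge $yz$ of $G-x$ with $y\in K^+$ and $z\notin K^+$.

The next lemma shows that any clean block can host half of $T$. The difficult case is an almost complete graph on about $k/2$ vertices.

\begin{lemma}\label{lem:half}
Let $K$ be a clean block and let $x\in V(G)$. Let $F$ be a rooted forest with $\Delta(F)\le\Delta$ and at most $\Delta$ components. Suppose its roots are mapped bijectively onto a set $R\subseteq V(G-x)$ of vertices that have at least $\theta k$ neighbours in $K$ each.
\begin{enumerate}[(a)]
\item If $|F|\le\kappa$ and every exit of $K$ meets $R$, then the map extends to an embedding of $F$ in $G[K^+\cup R]-x$. Moreover, no vertex of $K^+\setminus(R\cup\{x\})$ has more than $\Delta+1$ neighbours in a clean block disjoint from $K$.
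\item Let $|F|\le(\frac12+2\eta)k$, let $yz$ be an exit with $y,z\notin R$, and let $U$ be a set of at most $2\Delta$ vertices. Then the map extends to an embedding of $F$, or of $F-(S-s)$ for some pendant subtree $S$ with root $s$ and $|S|\le\lambda k$. In the latter case $s$ is mapped to $z$. In both cases, all other non-root vertices go to $(K\setminus(U\cup\{x\}))\cup\{y\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each vertex of $K^+\setminus(R\cup\{x\})$ has all its neighbours in $K^+\cup R\cup\{x\}$, which gives the last assertion. Embed the children of the roots into $K\setminus(R\cup\{x\})$, and continue vertex by vertex. The image of the current parent always has at least $\kappa-1$ neighbours in $(K^+\cup R)\setminus\{x\}$, and at most $|F|-2\le\kappa-2$ of them are used.

(b) Deleting the roots of $F$ gives a task in $K$, with forbidden set $R\cup U\cup\{x\}$. Its target sets are the neighbourhoods of the vertices of $R$ in $K$, or in a suitable side of $K$. If $K$ is bipartite, the loads are at most $(1-\frac1\Delta)|F|+\Delta$ by Fact~\ref{fact:class}, so (B1) applies. If $K$ is non-bipartite and $|K|\ge(\frac12+3\eta)k$, then (B2) applies. If $|F|\le0.4k$, we embed $F$ greedily.

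So assume $|K|<(\frac12+3\eta)k$ and $|F|>0.4k$. Then each vertex of $K$ is adjacent to all but at most $4\eta k$ vertices of $K$. By Fact~\ref{fact:pendant}, the largest component of $F$ has a pendant subtree $S$ with $\frac{\lambda k}{2\Delta}\le|S|\le\lambda k$, whose root $s$ has depth at least $5$. Map $s$ to $z$ and its parent $u$ to $y$. Embed the other neighbours of $u$, and the children of the roots, into $K\setminus(U\cup\{x\})$.

Now embed the remaining vertices of $F-S$ in any order. Each has at most $\Delta$ embedded neighbours, all in $K$. These have at least $(\frac12-\mu-4\Delta\eta)k$ common neighbours in $K$. Since $\eta\ll\lambda$, this exceeds the number of unavailable vertices, which is at most $(\frac12+2\eta-\frac\lambda{2\Delta})k+2\Delta+2$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $K_1,\ldots,K_\ell$ be disjoint clean blocks and let $x\in V(G)$. Then $T\subseteq G$ in each of the following cases:
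\begin{enumerate}[(i)]
\item $\ell=3$, and $x$ has at least $\mu k$ neighbours in each $K_i$;
\item $\ell=\Delta+4$, and $x$ has distinct neighbours $v_1,\ldots,v_\ell$ with $\deg(v_i,K_i)\ge\theta k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We map a vertex $c$ of $T$ to $x$. In case (i), each block receives one of three forests partitioning $T-c$, with roots in $N(x)\cap K_i$. In case (ii), each $K_i$ receives at most one component of $T-c$, with root at $v_i$.

First suppose that no $K_i$ has an exit in case (i), or that for each $i$ all exits of $K_i$ contain $v_i$ in case (ii). Take $c$ from Lemma~\ref{lem:cut}(i), and apply Lemma~\ref{lem:half}(a) to each block. Every vertex used for $K_j$ has at least $\theta k$ neighbours in $K_j$. So the last assertion of Lemma~\ref{lem:half}(a) shows that these embeddings are disjoint.

Now suppose $K_1$ has an exit $yz$, which in case (ii) avoids $v_1$. Take $c$ from Lemma~\ref{lem:cut}(ii). In case (i), choose sets $R_i\subseteq(N(x)\cap K_i)\setminus\{y,z\}$ of size $\Delta$. In case (ii), discard the at most two blocks with $v_i\in\{y,z\}$, and set $R_i:=\{v_i\}$ for the others. Let $U:=\bigcup_{i\ge2}R_i$.

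Apply Lemma~\ref{lem:half}(b) to $K_1$, with roots in $R_1$. In case (i) we apply it to $F_1$, and in case (ii) to the largest component of $T-c$. If a subtree $S$ is left over, we complete it greedily from $z$, avoiding $U\cup\{x\}$ and all used vertices. We do this inside $K_j$ if $z\in K_j^+$ for some $j$, and otherwise outside all sets $K_i^+$, using~\eqref{eq:outside}.

Thus one block other than $K_1$ may have lost $\lambda k$ vertices, and the rest have lost only a bounded number. Each block has minimum degree at least $(\frac12-\mu)k$, so we can finish greedily. In case (i), $F_2$ goes to a block not used for $S$, and $F_3$ goes to the remaining one. In case (ii), at least $\Delta$ blocks other than $K_1$ were not used for $S$, and each remaining component has at most $(\frac12-\eta)k$ vertices.
\end{proof}

\subsection{Partitioning the host graph}
\begin{proposition}\label{prop:partition}
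If $T\not\subseteq G$, then $V(G)$ has a partition in which each part $K^*$ contains a clean block $K$, such that $|K^*\setminus K|\le\theta k$ and $\deg(v,K)\ge\theta k$ for all $v\in K^*$. Moreover, each vertex of $G$ has neighbours in at most $\Delta+3$ parts.
\end{proposition}
\begin{proof}
We remove the parts one at a time. Whenever we find a block $K$, we let $K^*$ consist of all remaining vertices with at least $\theta k$ neighbours in $K$. By Lemma~\ref{lem:three}(ii), at any stage, each vertex of $G$ has neighbours in at most $\Delta+3$ of the parts found so far.

Let $H$ be the graph induced by the remaining vertices, and assume it is not empty. A vertex of $H$ has at most $2\theta k$ neighbours in each earlier part, and thus at most $2(\Delta+3)\theta k\le\frac\mu4k$ neighbours outside $H$.

Apply Theorem~\ref{thm:hyper} to $H$ with parameter $\eps_1:=\eps^2\mu/1000$. By averaging, there is a resulting component $H_0$ whose vertices have lost at most $2\eps_1k$ edges on average. Let $Z$ be the set of vertices of $H_0$ that have lost more than $\eps k/2$ edges. Then $|Z|\le\eps\mu|H_0|/250$.

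Suppose $|H_0|>30k/\mu$. Let $Y$ be a vertex cover of $H_0$ with $|Y|\le3k$, and take a set $I$ of $\lceil13k/\mu\rceil$ vertices of $H_0$ outside $Y\cup Z$. Each of them has at least $(d-\frac\mu2)k$ neighbours in $Y$. From the bipartite graph between $I$ and $Y$, repeatedly delete vertices of $I$ with degree less than $(d-\mu)k$ and vertices of $Y$ with degree less than $2k$. This removes at most $(d-\mu)k|I|+6k^2<(d-\frac\mu2)k|I|$ edges, so a non-empty graph remains. Lemma~\ref{lem:blocks} finds a $(\frac12-2\mu)k$-block in it. This block contains a vertex of $Y$. That vertex has at least $(2-\eps)k$ neighbours in the block, and in a single side if the block is bipartite. This contradicts Lemma~\ref{lem:large}.

Hence $|H_0|\le30k/\mu$ and $|Z|\le\eps k/2$. Each vertex of $H_1:=H[V(H_0)\setminus Z]$ has at most $\eps k$ neighbours in $H-V(H_1)$. Apply Lemma~\ref{lem:blocks} to $H_1$ with $t=(d-\mu)k$, and let $K$ be one of the blocks obtained. Each vertex of $K$ has at most $2\eps k$ neighbours in $H-K$, and hence at most $\mu k$ in $G-K$. Lemma~\ref{lem:large} gives $|K|\le3k$, so $K$ is clean. Finally, $|K^*\setminus K|\le6\eps k/\theta\le\theta k$.
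\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Set $b:=\frac12\max\{\frac43,g+\gamma\}$, and let $x$ be a vertex of degree at least $2bk$. Assume for contradiction that $T\not\subseteq G$, and take the partition from Proposition~\ref{prop:partition}.

Say that $x$ \emph{sees} a non-bipartite block, or a side of a bipartite block, if it has at least $\mu k$ neighbours there. It sees a bipartite block if it sees one of its sides. All but at most $(\Delta+3)(2\mu+\theta)k\le\eta k$ neighbours of $x$ lie in the non-bipartite blocks and the sides that it sees. By Lemma~\ref{lem:three}(i), $x$ sees either one or two blocks.

\subsubsection*{One block}
Suppose $x$ sees just one block. By Lemma~\ref{lem:large}, this block is bipartite and $x$ sees both its sides. Label them so that $|P|\ge|Q|$, and note that $|P|+|Q|\ge(\frac43-\eta)k$. Set
\[u:=2|P|-(1+\sigma)k\qquad\text{and}\qquad l:=(1+\sigma)k-2|Q|.\]
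Then $u\ge(\frac13-\eta-\sigma)k$ and $u-l\ge(\frac23-2\eta-2\sigma)k$, so $2u-l\ge(1-4\sigma)k$. By (B1), a task is solvable if the load of $P$ minus the load of $Q$ lies in $[l-3,u+1]$.

Let $w$ be $+1$ on a larger colour class of $T$ and $-1$ on the other. Fact~\ref{fact:class} gives $0\le w(T)\le k+1-2k/\Delta\le2u-l$. If $l\le w(T)\le u$, then $T$ embeds in the block.

If $w(T)<l$, then $|Q|<(1+\sigma)\frac k2$, and so $|P|\ge0.8k$. Also, $w(T)<l\le2\sigma k$, since $|Q|\ge(\frac12-\mu)k$. Thus Proposition~\ref{prop:bip} embeds $T$.

If $w(T)>u$, take $c$ and $F$ from Lemma~\ref{lem:cut}(iii) with $a=(w(T)-u)/2$. Map $c$ to $x$. Assign the vertices of weight $+1$ to $Q$ if they lie in $F$, and to $P$ otherwise. Assign the vertices of weight $-1$ the other way round. The loads differ by $w(T)-w(c)-2w(F)$, which lies in $[l-3,u+1]$. As $x$ sees both sides, we can choose all target sets in $N(x)$, and $T$ embeds. In each case we have a contradiction.

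\subsubsection*{Two blocks}
So $x$ sees exactly two blocks, $K_1$ and $K_2$.

\begin{claim}\label{cl:two}
Let $c'\in V(T)$, and let $F,F'$ partition $T-c'$, with $|F'|\le\kappa$. Then $T\subseteq G$ if either
\begin{enumerate}[(i)]
\item $K_1$ is non-bipartite and $|F|\le\min\{|K_1|-2\lambda k,\frac23k\}$; or
\item $K_1$ has sides $P,Q$, and the roots of $F$ can be assigned to sides seen by $x$ so that the loads are at most $|P|-2\lambda k$ and $|Q|-2\lambda k$.
\end{enumerate}
\end{claim}
To see this, map $c'$ to $x$, and apply Lemma~\ref{lem:half} to $F'$ and $K_2$, with roots in $N(x)\cap K_2$. We use part (a) if $K_2$ has no exit. Otherwise we fix an exit $yz$, choose the roots to avoid it, and use part (b). Apart from $z$, all vertices used lie in $K_2^+$, which is disjoint from $K_1$.

Consider the task of embedding $F$ in $K_1$, with target sets in $N(x)$, and with $x$ and $z$ forbidden. If a subtree $S$ of $F'$ is left over and $z\notin K_1^+$, complete $S$ greedily outside $K_1^+\cup K_2^+\cup\{x\}$, using~\eqref{eq:outside}. If $z\in K_1^+$, add the components of $S-s$ to the task, with target sets in $N(z)$. This adds at most $\lambda k$ vertices, so the task is solvable by (B1) or (B2). The claim follows.

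Take $c,F_1,F_2,F_3$ from Lemma~\ref{lem:cut}(i), and set $F_{23}:=F_2\cup F_3$. Then $|F_{23}|\le\frac23k$, $|F_1|\ge\frac k3$ and $|F_2|\ge\frac k5$. In the first three cases below, $K_1$ stands for either of the two blocks.

\medskip\noindent\textbf{Case 1:} $K_1$ is bipartite and $x$ sees both sides.\smallskip

Assign the larger class of each component of $F_2$ to $P$, and the larger class of each component of $F_3$ to $Q$. By Fact~\ref{fact:class}, and since $|F_3|\le|F_2|$ and $2|F_2|+|F_3|\le k$, both loads are at most
\[\Big(1-\frac1\Delta\Big)|F_2|+\frac{|F_3|}2+1\le\frac k2-\frac k{5\Delta}+1.\]
So Claim~\ref{cl:two} applies to $F_{23}$ and $F_1$.

\medskip\noindent\textbf{Case 2:} $K_1$ is bipartite, $x$ sees only the side $P$, and $|P|\ge(b-2\sigma)k$.\smallskip

Let $X$ be the colour class of $c$, and let $Y$ be the other class. If the roots of $F_{23}$ are assigned to $P$, then $Y$ goes to $P$ and $X$ goes to $Q$. The load of $P$ is at most $(1-\frac1\Delta)\frac23k+1\le|P|-\sigma k$, and $|Q|\ge(d-\mu)k$. So by Claim~\ref{cl:two} we may assume $|X\cap F_{23}|>(d-\sigma)k$. As $|X\cap F_1|\ge\frac k{3\Delta}-1$, this implies
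\begin{equation}\label{eq:Y}
|Y|\le\Big(\frac12-\frac1{4\Delta}\Big)k\le\min\{|P|,|Q|\}-\sigma k.
\end{equation}

Suppose $T-c$ has a partition into two forests, each containing at most $(d-\sigma)k$ vertices of $X$. Let $F'$ be the one with fewer vertices and let $F$ be the other. By~\eqref{eq:Y}, Claim~\ref{cl:two} applies.

Suppose there is no such partition. Since $|X\setminus\{c\}|\le(1-\frac1\Delta)k$, Lemma~\ref{lem:numbers} in the appendix gives a component $T_1$ of $T-c$ with $|X\cap T_1|\ge2(d-\sigma)k/m$. Let $c'$ be its root, and set $F':=T_1-c'$ and $F:=T-T_1$. Assign the root $c$ of $F$ to $P$. Now $X$ goes to $P$, whose load is at most
\[\Big(1-\frac1\Delta\Big)k+1-\frac{2(d-\sigma)k}m\le\Big(\frac g2+\sigma\Big)k+1\le|P|-\sigma k,\]
because $b\ge(g+\gamma)/2$ and $\sigma\ll\gamma$. The load of $Q$ is bounded by~\eqref{eq:Y}, so Claim~\ref{cl:two} applies again.

\medskip\noindent\textbf{Case 3:} $K_1$ is non-bipartite and $|K_1|\ge(\frac23+\sigma)k$.\smallskip

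Claim~\ref{cl:two} applies to $F_{23}$ and $F_1$.

\medskip\noindent\textbf{Case 4:} Neither block falls under Cases 1--3.\smallskip

A bipartite block now contributes fewer than $(b-2\sigma)k$ neighbours of $x$ in the side that $x$ sees. A non-bipartite block contributes fewer than $(\frac23+\sigma)k\le(b+\sigma)k$. The two contributions add up to at least $(2b-\eta)k$. So both blocks are non-bipartite, and
\[\Big(\frac23-2\sigma\Big)k\le\deg(x,K_i)\le|K_i|\le\Big(\frac23+\sigma\Big)k\quad\text{for }i=1,2.\]
By Claim~\ref{cl:two} we may assume $|F_{23}|\ge(\frac23-3\sigma)k$. Then $|F_1|\le(\frac13+3\sigma)k$ and $|F_3|\ge\frac k4$. We will map $c$ to $x$. Set
\[L_i:=\{v\in N(x):\deg(v,K_i)\ge0.4k\}\subseteq K_i^+.\]

Suppose that, say, $|L_1|\ge\frac23k$. Choose $L\subseteq L_1$ with $|L|=|F_{23}|$. Since $|K_1^+\setminus K_1|\le\eta k$, we have $|K_1\setminus L|\le5\sigma k$. Hence $\delta(G[L])\ge0.39k\ge0.55|L|$, and Theorem~\ref{thm:KSS} embeds $F_{23}$ in $G[L]$. The roots automatically go to neighbours of $x$. Embedding $F_1$ greedily in $K_2$ completes a copy of $T$.

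So $|L_1|+|L_2|<\frac43k\le\deg(x)$, and $x$ has a neighbour $y\notin L_1\cup L_2$. Note that $y\notin K_1\cup K_2$. Let $T'$ be a largest component of $F_3$, so $|T'|\ge\frac k{4\Delta}$. If $y$ has at least $\theta k$ neighbours in a third block $K_3$, map the root of $T'$ to $y$ and complete $T'$ greedily in $K_3$. Then embed $F_{23}-T'$ in $K_1$ by (B2), and $F_1$ greedily in $K_2$, with all roots in $N(x)$.

Otherwise, by Proposition~\ref{prop:partition}, all but at most $\eta k$ neighbours of $y$ lie in $K_1\cup K_2$. Thus $y$ has at least $0.09k$ neighbours in each of the two blocks. Take a pendant subtree $S$ of $T'$ with $10\sigma k\le|S|\le20\Delta\sigma k$. Let $s$ be its root and let $v$ be the parent of $s$. Map $s$ to $y$, and embed $S-s$ and $F_1$ greedily in $K_2$.

The graph $H:=G[K_1\cap N(x)]$ misses at most $3\sigma k$ vertices of $K_1$, so $\delta(H)\ge(\frac12-4\sigma)k$. Apply Lemma~\ref{lem:blocks} to $H$ with $t=0.45k$. As $t>|H|/2$, we obtain a single block $K$, which is non-bipartite and has at least $(\frac23-3\sigma)k$ vertices. Re-root the component of $F_{23}-S$ containing $v$ at $v$, with target set $N(y)\cap K$, and give the other roots the target set $K$. Since $|F_{23}-S|\le(\frac23-10\sigma)k$, this task is solvable by (B2). All of $K$ is adjacent to $x$, so we have embedded $T$. This final contradiction proves Theorem~\ref{thm:main}.\qed

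\section{Consequences and sharpness}\label{sec:sharp}
\subsection{Proofs of Theorem~\ref{thm:conj} and Corollary~\ref{cor:alpha}}
By~\eqref{eq:m} we have $2d/m\ge2d-1+1/\Delta$, and therefore
\begin{equation}\label{eq:g}
g(d,\Delta)\le4(1-d)-\frac4\Delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
For $\Delta\ge3$, apply Theorem~\ref{thm:main} with $d=\frac12$ and $\gamma=\frac1\Delta$, using~\eqref{eq:g} and $2(1-\frac1\Delta)\ge\frac43$. For $\Delta=2$, the graph $G$ has a component with at least $k+1$ vertices. A connected graph with at least $k+1$ vertices and minimum degree at least $\frac k2$ contains a $k$-edge path~\cite{EG}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
We may assume $\Delta\ge3$. Let $d$ be the largest number of the form $\frac12+\frac i{2\Delta}$, with $i$ an integer, such that $d\le\frac{1+\alpha}2$. Then~\eqref{eq:g} gives $g(d,\Delta)+\frac1\Delta\le2(1-\alpha)$, and clearly $\frac43\le2(1-\alpha)$. Only finitely many values of $d$ occur, so Theorem~\ref{thm:main} with $\gamma=\frac1\Delta$ gives the result.
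\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
Suppose first that $g\le\frac43$. We use the example from~\cite{HRSW}. For large $k$ divisible by $3$, join a vertex to two disjoint cliques of order $\frac23k-1$. This graph has minimum degree at least $dk$ and maximum degree $\frac43k-2$. It does not contain the tree formed by three paths of length $\frac k3$ with a common end.

Now let $g>\frac43$. We adapt the construction from~\cite{BPS2}. Let $k$ be a large multiple of $\Delta$, and set
\[s:=\Big\lceil\frac{2\lceil dk\rceil}{m(\Delta-1)}\Big\rceil.\]
The inequality in~\eqref{eq:m} is equivalent to $(m-1)2d\le m(1-\frac1\Delta)$. If it is strict, then $(m-1)\Delta s\le k$ for large $k$. If it is an equality, then $d$ is rational, and we get $(m-1)\Delta s=k$ by choosing $k$ so that no rounding occurs. Also, $m\Delta s\ge k$. So $k=(m-1)\Delta s+\Delta s'$ for an integer $s'$ with $0\le s'\le s$.

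A \emph{branch of size $j$} is a rooted tree with $j$ vertices at even depth, each having $\Delta-1$ children, and in which each vertex at odd depth has at most one child. Form $T$ by joining a new vertex $r$ to the roots of $m-1$ branches of size $s$ and, if $s'>0$, one branch of size $s'$. As $m\le\Delta$, we have $T\in\TT$. The colour class $X$ of $r$ has $(1-\frac1\Delta)k+1$ vertices.

Take two disjoint complete bipartite graphs $(A_1,B_1)$ and $(A_2,B_2)$ with
\[|A_i|=\Big(1-\frac1\Delta\Big)k-(\Delta-1)s=\frac g2k-O(1)\qquad\text{and}\qquad|B_i|=\lceil dk\rceil-1,\]
and obtain $G$ by joining a new vertex $x$ to $A_1\cup A_2$. Since $\frac g2>\frac23>d$, we have $|A_i|>|B_i|$ and $\delta(G)\ge dk$. Also, $\Delta(G)=gk-O(1)$.

Suppose $T$ embeds in $G$. If $r$ is mapped to $x$, then at least $m/2$ branches of size $s$ lie in the same component $(A_i,B_i)$ of $G-x$. Their vertices in $X$ all go to $B_i$, but there are at least $\frac m2(\Delta-1)s>|B_i|$ of them. If $r$ is not mapped to $x$, then $r$ and all branches but at most one lie in the same component $(A_i,B_i)$. So one side of this component receives at least $|X|-(\Delta-1)s>|A_i|>|B_i|$ vertices. Both alternatives are impossible.\qed

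\appendix
\section{Numerical lemmas}
The first lemma uses the notation from the proof of Lemma~\ref{lem:blocks}. There, each vertex of $K$ has at least $t$ neighbours in the clusters adjacent to its own. In particular, the neighbours of any cluster of $\mathcal R$ contain at least $t$ vertices in total.

\begin{lemma}\label{lem:fit}
Let $p,q>0$.
\begin{enumerate}[(i)]
\item If $\mathcal R$ is bipartite, $p\le|P|$, $q\le|Q|$ and $p+q\le4t$, then $(p,q)$ fits.
\item If $\mathcal R$ is non-bipartite, $p+q\le|K|$ and $q\le t$, then $(p,q)$ fits.
\item If $\mathcal R$ is non-bipartite, $p<|K|/2$ and $(p,p)$ does not fit, then there are sets $A,B$ as in {\rm(B3)}.
\end{enumerate}
\end{lemma}
\begin{proof}
For a function $\pi\colon V(\mathcal R)\to[0,\infty)$, write $\|\pi\|:=N\sum_E\pi(E)$. By the minimax theorem, $(p,q)$ fits if and only if for every such $\pi$ there is an admissible pair $(C,D)$ with $p\pi(C)+q\pi(D)\le\|\pi\|$.

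(i) Let $a$ and $b$ be the minima of $\pi$ on the clusters in $P$ and in $Q$, attained at $C$ and $D$. Let $b+u$ be the minimum of $\pi$ on the neighbours of $C$, and let $a+v$ be its minimum on the neighbours of $D$. Then $\|\pi\|\ge a|P|+b|Q|+t(u+v)$. One of the two corresponding admissible pairs has value at most $pa+qb+\min\{qu,pv\}$. It remains to note that
\[\min\{qu,pv\}\le\frac{pq}{p+q}(u+v)\le t(u+v).\]

(ii) Let $C$ minimise $\pi$, and let $D$ minimise $\pi$ among the neighbours of $C$. Then
\[\|\pi\|\ge\pi(C)|K|+(\pi(D)-\pi(C))t\ge p\pi(C)+q\pi(D).\]

(iii) After scaling, a function $\pi$ showing that $(p,p)$ does not fit is a fractional vertex cover of $\mathcal R$ with $\|\pi\|<p$. Every graph has an optimal fractional vertex cover with values in $\{0,\frac12,1\}$. Take such a cover, and let $A$, $M$ and $B$ be the unions of the clusters with values $0$, $\frac12$ and $1$. Then $2|B|+|M|<2p<|K|$, so $|B|\le p$ and $A\ne\emptyset$. All clusters adjacent to a cluster in $A$ lie in $B$. Hence $\deg(a,B)\ge t$ for all $a\in A$, and $|A|\ge|K|-2p+|B|\ge|K|-2p+t$.
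\end{proof}

The second lemma explains the constant in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:numbers}
Let $m$ be as in~\eqref{eq:m}, and let $\sigma$ be small in terms of $d$ and $\Delta$. Let $h_1\ge\ldots\ge h_r\ge0$ have sum at most $(1-\frac1\Delta)k$. If these numbers cannot be split into two groups, each of sum at most $(d-\sigma)k$, then $h_1\ge2(d-\sigma)k/m$.
\end{lemma}
\begin{proof}
Write $a:=1-\frac1\Delta$ and $d':=d-\sigma$. The choice of $m$ gives $(m+2)(2d-a)>2d$. As $\sigma$ is small, we also have $(m+2)(2d'-a)>2d'$.

Let $j$ be minimal with $h_1+\ldots+h_j>d'k$. As there is no split, $h_j+\ldots+h_r>d'k$. Adding these two inequalities gives $h_j>(2d'-a)k$. Therefore
\[ak>(j-1)h_j+d'k\ge(j-1)(2d'-a)k+d'k,\]
that is, $j(2d'-a)<d'$. So $2j<m+2$, and since $m$ is even, $j\le m/2$. Thus $h_1>d'k/j\ge2d'k/m$.
\end{proof}

\end{document}
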